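\documentclass[a4paper,english]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setenumerate[0]{label=\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bba}{\boldsymbol{\alpha}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\da}{\,\frac{\mathrm{d}\alpha}{\alpha}}
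\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{Span}

\title{Sharp and two-sided effective Brascamp-Lieb inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the effective Brascamp-Lieb inequality of B\'enard and He with the optimal constant $1$ and under a weaker hypothesis, and we find the optimal localised regularised version. We then drop the perceptivity hypothesis: the logarithm of the Brascamp-Lieb constant lies between two integrals, over all scales, of the failure of perceptivity, and the gap between them cannot be closed.
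\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\sD=((\ell_j)_{j\in J},(q_j)_{j\in J})$ be a \emph{Brascamp-Lieb datum}, that is, a nonempty finite family of linear maps $\ell_j\colon H\to H_j$ between nonzero Euclidean spaces, together with weights $q_j>0$. Throughout, we set
\[
d=\dim H,\qquad d_j=\dim H_j,\qquad \sA=\sum_{j}q_jd_j .
\]
We write $\BL(\sD)\in[0,+\infty]$ for the best constant in the inequality
\begin{equation}\label{eq:BL}
\int_H\prod_{j}(f_j\circ\ell_j)^{q_j}\leq \BL(\sD)\prod_{j}\Bigl(\int_{H_j}f_j\Bigr)^{q_j}
\end{equation}
for measurable $f_j\geq0$, which goes back to \cite{BL76}. By a theorem of Bennett-Carbery-Christ-Tao \cite{BCCT}, this constant is finite exactly when $\sD$ is \emph{globally critical}, meaning $\sA=d$, and every subspace $W\subseteq H$ satisfies
\begin{equation}\label{eq:dim}
\sum_j q_j\dim \ell_j(W)\geq\dim W .
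\end{equation}

The size of $\BL(\sD)$ is harder to read off from the datum. Garg-Gurvits-Oliveira-Wigderson \cite{GGOW} bound it in terms of the bit complexity of a rational datum. Gressman \cite{Gressman} compares it, for rational weights, with non-explicit invariant polynomials. Bennett-Bez-Buschenhenke-Cowling-Flock \cite{BBBCF} express it through a family of geometric programs indexed by rotations.

B\'enard and He \cite{BH} obtained a geometric bound by making \eqref{eq:dim} quantitative. Let $\rk_\alpha(\ell\mid W)$ count the singular values of $\ell_{|W}$ that exceed $\alpha$; this is their \emph{essential rank}. For $\bba=(\alpha_j)\in\R_{>0}^J$ and $\beta\geq0$, they call $\sD$ \emph{$(\bba,\beta)$-perceptive} if
\[
\sum_jq_j\rk_{\alpha_j}(\ell_j\mid W)\geq\dim W-\beta\qquad\text{for all subspaces }W\subseteq H,
\]
and \emph{$\bba$-perceptive} if this holds with $\beta=0$. For globally critical $\bba$-perceptive data, \cite[Theorem 1.1]{BH} reads
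\begin{equation}\label{eq:BH}
\BL(\sD)\leq d^{d/2}\,\sE(\sD)\prod_j\alpha_j^{-q_jd_j},\qquad\text{where }\ \sE(\sD)=\prod_jq_j^{-q_jd_j/2}.
\end{equation}
We know of no later improvement of this estimate. It leaves two questions open. First, what is the correct constant? The factor $d^{d/2}\sE(\sD)$ is at least $1$, and it is unbounded even in a fixed dimension. Second, how accurately does perceptivity determine $\BL(\sD)$? The lower bound \cite[Theorem 1.2]{BH} uses one subspace at one scale, and it can be far from \eqref{eq:BH}. This paper addresses both questions.

\subsection{Bounds for Brascamp-Lieb constants}

We modify the essential rank so that singular values below the threshold also contribute.

\begin{definition}[Soft rank, soft perceptivity]
Let $\sigma_1,\sigma_2,\dots$ be the singular values of $\ell_{|W}$. For $\alpha>0$, set
\[
\srk_\alpha(\ell\mid W)=\sum_i\min\bigl(1,\sigma_i^2/\alpha^2\bigr).
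\]
The datum $\sD$ is \emph{softly $(\bba,\beta)$-perceptive} if
\[
\sum_jq_j\srk_{\alpha_j}(\ell_j\mid W)\geq\dim W-\beta\qquad\text{for all subspaces }W\subseteq H .
\]
We omit $\beta$ when it is zero, and we write $\alpha$ for $\bba$ when all $\alpha_j$ equal $\alpha$.
\end{definition}

Since $\srk_\alpha\geq\rk_\alpha$, perceptivity implies soft perceptivity with the same parameters. We say that $\sD$ \emph{consists of projectors} if $\ell_j\ell_j^*=\Id$ for all $j$.

\begin{thm}[Sharp upper bound]\label{thm:ub}
If $\sD$ is globally critical and softly $\bba$-perceptive, then
\begin{equation}\label{eq:ub}
\BL(\sD)\leq\prod_j\alpha_j^{-q_jd_j}.
\end{equation}
If in addition $\sD$ consists of projectors and all $\alpha_j$ equal $\alpha$, then $\BL(\sD)\leq\alpha^{-(d-1)}$.
\end{thm}

The constant $1$ is optimal in every dimension, even for perceptive data: H\"older's datum has $\BL(\sD)=1$ and is $\alpha$-perceptive for all $\alpha<1$. The exponent $d-1$ is optimal as well, see \S\ref{sec:proofs-BL}.

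Under the soft hypothesis there are many more cases of equality. A datum is \emph{geometric} if it consists of projectors and $\sum_jq_j\ell_j^*\ell_j=\Id$. It then satisfies $\sum_jq_j\srk_1(\ell_j\mid W)=\dim W$ for all $W$. So \eqref{eq:ub} contains the sharp geometric inequality $\BL(\sD)\leq 1$ of Ball \cite{Ball} and Barthe \cite{Barthe}. In fact, once the Euclidean structures are allowed to vary, \eqref{eq:ub} loses nothing for any datum.

\begin{thm}[Converse]\label{thm:converse}
For every globally critical datum,
\[
\BL(\sD)=\inf\ \abs{\det g}\prod_j\abs{\det g_j}^{q_j},
\]
where $g\in\GL(H)$ and $g_j\in\GL(H_j)$ range over all choices for which $((g_j\ell_jg)_j,(q_j)_j)$ is softly $1$-perceptive, and $\inf\emptyset=+\infty$.
\end{thm}

This is a close relative of the fact that data with finite constant are equivalent to nearly geometric data \cite{GGOW,BGT}.

\begin{example}[Young's inequality]
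Take the forms $x$, $y$, $x-y$ on $\R^2$ with weights $2/3$, so that $\BL(\sD)=\sqrt3/2$. The bound computed from \eqref{eq:BH} in \cite{BH} is $15$. On the unit circle, the numbers $x^2,y^2,(x-y)^2$ have sum at least $1$, and any two of them have sum at least $(3-\sqrt5)/2>1/3$. Hence $\sD$ is softly $\sqrt{2/3}$-perceptive, and \eqref{eq:ub} gives $3/2$.
\end{example}

\medskip
\noindent{\bf Two-sided bounds.}
Instead of assuming perceptivity at one scale, we now measure its failure at every scale. We write $x_+=\max(x,0)$.

\begin{definition}[Defects]
For $1\leq n\leq d$ and $\alpha>0$, set
\[
\Delta_n(\alpha)=\max_{\dim W=n}\Bigl(n-\sum_jq_j\srk_\alpha(\ell_j\mid W)\Bigr)_+,
\]
\[
\Delta^-(\alpha)=\max_{1\leq n\leq d}\Delta_n(\alpha),\qquad
\Delta^+(\alpha)=\sum_{n=1}^d\min\bigl(1,\Delta_n(\alpha)\bigr).
\]
\end{definition}

These functions are nondecreasing in $\alpha$. The normalisation $\norm{\ell_j}\leq1$ in the next theorem can always be arranged, since multiplying $\ell_j$ by $c>0$ multiplies $\BL(\sD)$ by $c^{-q_jd_j}$.

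\begin{thm}[Two-sided bound]\label{thm:two}
Let $\sD$ be globally critical with $\norm{\ell_j}\leq1$ for all $j$. Then, in $[0,+\infty]$,
\[
\int_0^1\Delta^-(\alpha)\da\ \leq\ \log\BL(\sD)\ \leq\ \int_0^1\Delta^+(\alpha)\da+\frac12\Delta^+(1).
\]
In particular, the quantity $\sI(\sD)=\int_0^1\Delta^-(\alpha)\da$ satisfies
\begin{equation}\label{eq:factor}
\sI(\sD)\leq\log\BL(\sD)\leq d\,\bigl(\sI(\sD)+\tfrac12\bigr),
\end{equation}
and $d$ can be replaced by $d-1$ if $\sD$ consists of projectors.
\end{thm}

No constant here depends on the weights or on the number of maps. For projectors in the plane, \eqref{eq:factor} determines $\BL(\sD)$ within a factor $\sqrt e$. If the essential rank is used in place of the soft rank, $\sI(\sD)$ is unchanged to leading order (Lemma~\ref{lm:hard}).

One would like the defects to determine $\BL(\sD)$ within a bounded factor in every dimension. The next theorem shows that the gap in Theorem~\ref{thm:two} is real: both ends occur, for data with essentially the same defects.

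\begin{thm}[Optimality]\label{thm:opt}
Let $d\geq2$. Let $b_1,\dots,b_{d-1}\colon(0,1)\to[0,\frac1{2d}]$ be nondecreasing right-continuous functions that take finitely many values and vanish near $0$.
\begin{enumerate}
\item There is a globally critical datum $\sD^+$ of rank one projectors whose defects satisfy
\begin{equation}\label{eq:profile}
\int_0^1\abs{\Delta_n(\alpha)-b_n(\alpha)}\da=O_d(1)\qquad(1\leq n\leq d-1),
\end{equation}
and such that $\log\BL(\sD^+)=\int_0^1\sum_nb_n(\alpha)\da+O_d(1)$.
\item If $b_1\geq\dots\geq b_{d-1}$, there is also such a datum $\sD^-$ satisfying \eqref{eq:profile} and $\log\BL(\sD^-)=\int_0^1\max_nb_n(\alpha)\da+O_d(1)$.
\end{enumerate}
\end{thm}

When all the $b_n$ are equal, $\BL(\sD^+)$ is comparable to $\BL(\sD^-)^{d-1}$, and both can be arbitrarily large. Thus, for projectors, the coefficients $1$ and $d-1$ of $\sI(\sD)$ in \eqref{eq:factor} are best possible. We do not know whether b) holds without the ordering assumption.

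\subsection{Bounds for localised regularised Brascamp-Lieb constants}

We use the setting of \cite[Section 8]{BCCT} and \cite{BH}. For a positive definite operator $R$, let $\chi_R(x)=e^{-\pi\langle x,Rx\rangle}$ and $\sN_R=(\det R)^{1/2}\chi_R$. A function is \emph{of type $R$} if it is the convolution of $\sN_R$ with a finite positive measure. Let $\bR=(R_j)_j$ and $T$ be positive definite operators on the spaces $H_j$ and $H$. Then $\BL(\sD,\bR,T)$ is the best constant in \eqref{eq:BL} when the left integrand is multiplied by $\chi_T$ and each $f_j$ is required to be of type $R_j$. The growth rate of such constants was found by Maldague \cite{Maldague}; see \cite{Ammari} for finiteness and extremisers.

Every datum is $(\bba,d)$-perceptive, so we always take $\beta\in[0,d]$. We set
\begin{equation}\label{eq:theta}
\theta_n=\min\bigl(1,(n-\beta)_+\bigr)\quad(1\leq n\leq d),\qquad\text{so that }\ \sum_n\theta_n=d-\beta .
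\end{equation}
For $\theta\in[0,1]$ and $\tau>0$, let
\[
K(\theta,\tau)=\sup_{0<a\leq1}\frac{a^\theta}{\tau+\theta a}=
\begin{cases}(\tau+\theta)^{-1}&\text{if }\tau\geq1-\theta,\\
\bigl((1-\theta)/\tau\bigr)^{1-\theta}&\text{otherwise.}\end{cases}
\]

\begin{thm}[Sharp upper bound]\label{thm:loc}
Let $\sD$ be softly $(\bba,\beta)$-perceptive. Let $\rho=\max_j\alpha_j^2\norm{R_j}$, and let $\tau_1\leq\dots\leq\tau_d$ be the eigenvalues of $T$. Then
\begin{align}
\BL(\sD,\bR,T)&\leq\Bigl(\prod_j\alpha_j^{-q_jd_j}\Bigr)\rho^{\frac{\sA-d}2}\prod_{n=1}^dK(\theta_n,\tau_n/\rho)^{1/2}\label{eq:loc1}\\
&\leq\Bigl(\prod_j\alpha_j^{-q_jd_j}\Bigr)\rho^{\frac{\sA-d+\beta}2}\norm{T^{-1}}^{\frac\beta2}.\label{eq:loc2}
\end{align}
For all prescribed $T$, $\beta$, $\rho$ and positive $\sA\geq d-\beta$, there is a pair $(\sD,\bR)$ giving equality in \eqref{eq:loc1}.
\end{thm}

The restriction $\sA\geq d-\beta$ is forced by the hypothesis, applied to $W=H$. In contrast with \cite[Theorem 1.4]{BH}, the maps need not satisfy $\rk_{\alpha_j}(\ell_j\mid H)=d_j$. That theorem is phrased in terms of
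\[
N=\Bigl\lVert T+\sum_jq_j\ell_j^*R_j\ell_j\Bigr\rVert
\]
rather than $\rho$, so we also give a bound of exactly its shape.

\begin{thm}[Upper bound in terms of $N$]\label{thm:N}
Let $\sD$ be softly $(\bba,\beta)$-perceptive, with $\ell_j\ell_j^*\geq\alpha_j^2\Id$ for all $j$. Then
\[
\BL(\sD,\bR,T)\leq\Bigl(\frac d{\sA+\beta}\Bigr)^{\frac{\sA+\beta}2}\Bigl(\prod_j\alpha_j^{-q_jd_j}\Bigr)N^{\frac{\sA-d+\beta}2}\norm{T^{-1}}^{\frac\beta2}.
\]
\end{thm}

The first factor is at most $1$. It replaces the factor $d^{\sA/2}\sE(\sD)$ of \cite{BH} and never exceeds it, because $\sE(\sD)\geq\sA^{-\sA/2}$.

There is also a two-sided bound. Write $\bI=(\Id_{H_j})_j$ and
\[
\Delta^+_\beta(\alpha)=\beta+\sum_{n=1}^d\min\bigl(1,(\Delta_n(\alpha)-\beta)_+\bigr).
\]

\begin{thm}[Two-sided bound]\label{thm:loctwo}
Let $\sD$ be any datum with $\norm{\ell_j}\leq1$ for all $j$. For all $t\in(0,1]$ and $\beta\in[0,d]$,
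\begin{align*}
\log\BL(\sD,\bI,t^2\Id)&\leq\int_t^1\Delta_\beta^+(\alpha)\da+\frac12\Delta^+_\beta(1),\\
\log\BL(\sD,\bI,t^2\Id)&\geq\int_t^1\Delta^-(\alpha)\da-\frac d2\log\bigl(e\max(1,\sA/d)\bigr).
\end{align*}
\end{thm}

Linear changes of variables bring any triple $(\sD,\bR,T)$ to this form.

\subsection{Application}

Let $\cN_\delta(E)$ be the least number of closed balls of radius $\delta$ covering a set $E$. Theorem~\ref{thm:loc} improves the visual inequality \cite[Theorem 1.6]{BH}.

\begin{thm}[Visual inequality]\label{thm:visual}
Let $\sD$ be softly $(\bba,\beta)$-perceptive with $\norm{\ell_j}\leq1$ for all $j$. Set $Q=\sum_jq_j$ and $\alpha_*=\max_j\alpha_j$. For every $\delta\in(0,1)$ and every subset $E$ of the unit ball of $H$,
\[
\cN_\delta(E)\leq9^d\,Q^{\frac{d-\beta}2}\,\delta^{-\beta}\,\alpha_*^{\sA-d+\beta}\prod_j\alpha_j^{-q_jd_j}\prod_j\cN_\delta(\ell_jE)^{q_j}.
\]
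\end{thm}

For a common threshold $\alpha$, the loss is $\alpha^{-(d-\beta)}$ instead of $\alpha^{-\sA}$. The constant is polynomial in $Q$, and it does not grow when the weight is spread over more maps.

\medskip
\noindent{\bf On the method.}
As in \cite[Section 5]{BCCT} and \cite{BH}, we reduce to Gaussians and test the hypothesis on a flag of eigenspaces. Those papers then select a basis of each $H_j$ greedily, which is where the factor $d^{d/2}\sE(\sD)$ arises. We work instead with covariance matrices, as in \cite{CC,GGOW}, and replace the selection by a concavity argument. The lower bounds come from following a constrained Gaussian problem as the constraint is relaxed. Similar constrained problems, and the substochastic scalings they produce, were used by Franks-Soma-Goemans \cite{FSG} to study the noncommutative rank.

\section{Soft rank and perceptivity}\label{sec:soft}

In this section we pass from information on subspaces to information on all positive semi-definite operators. Functions of symmetric operators are defined by the spectral theorem, and $\pi_W$ is the orthogonal projector onto $W$. The eigenvalues of an operator $X\geq0$ on $H$ are always written $x_1\geq\dots\geq x_d$.

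\subsection{Soft rank}

For $X\geq0$ on $H$, define
\[
G(X)=\sum_jq_j\tr\min(1,\ell_jX\ell_j^*).
\]
The nonzero eigenvalues of $\ell\pi_W\ell^*$ are the squares of the nonzero singular values of $\ell_{|W}$. Therefore
\begin{equation}\label{eq:GW}
G(\alpha^{-2}\pi_W)=\sum_jq_j\srk_\alpha(\ell_j\mid W).
\end{equation}

\begin{lemma}\label{lm:concave}
The function $G$ is concave and nondecreasing.
\end{lemma}

\begin{proof}
Computing in an eigenbasis of $Y\geq0$, we see that
\[
\tr\min(1,Y)=\min_{0\leq P\leq\Id}\bigl(\tr(\Id-P)+\tr(PY)\bigr).
\]
This is a minimum of nondecreasing affine functions of $Y$.
\end{proof}

Fix $\beta\in[0,d]$ and recall \eqref{eq:theta}. Define $\omega_n\colon(0,+\infty]\to\R$ by
\[
\omega_n(\alpha)=\begin{cases}\theta_n-\min\bigl(1,(\Delta_n(\alpha)-\beta)_+\bigr)&\text{if }\alpha\leq1,\\ \omega_n(1)\,\alpha^{-2}&\text{if }\alpha>1.\end{cases}
\]
Since $\Delta_n\leq n$, we have $0\leq\omega_n\leq1$. All our upper bounds rest on the following estimate.

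\begin{lemma}\label{lm:key}
For every $X\geq0$, we have $G(X)\geq\sum_{n=1}^d\omega_n(x_n^{-1/2})$.
\end{lemma}

\begin{proof}
The intervals $U_n=[(n-1-\beta)_+,(n-\beta)_+]$ have lengths $\theta_n$ and disjoint interiors. For $\alpha\leq1$, we claim that
\begin{equation}\label{eq:length}
\omega_n(\alpha)=\bigl|U_n\cap[0,n-\Delta_n(\alpha)]\bigr|.
\end{equation}
If $n\leq\beta$, both sides vanish. Otherwise, the part of $U_n$ above $n-\Delta_n(\alpha)$ has length $\min(\theta_n,(\Delta_n(\alpha)-\beta)_+)$. This equals $\min(1,(\Delta_n(\alpha)-\beta)_+)$ because $\Delta_n\leq n$, and the claim follows.

Suppose first that $X$ has no eigenvalue in $(0,1)$. Let $W_n$ be spanned by orthonormal eigenvectors for $x_1,\dots,x_n$, so that $X\geq x_n\pi_{W_n}$. If $x_n\geq1$, monotonicity and \eqref{eq:GW} give $G(X)\geq n-\Delta_n(x_n^{-1/2})$. By \eqref{eq:length},
\[
\bigl|U_n\cap[0,G(X)]\bigr|\geq\omega_n(x_n^{-1/2}).
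\]
This also holds if $x_n=0$, as the right side is then zero. Summing over $n$ proves the lemma in this case.

In general, for $u\in(0,1)$, let $h_u(x)=0$ if $x\leq u$ and $h_u(x)=\max(1,x)$ if $x>u$. The function $h_u$ is nondecreasing and takes no value in $(0,1)$. For every $x\geq0$,
\[
\int_0^1h_u(x)\dd u=x,\qquad\int_0^1\omega_n\bigl(h_u(x)^{-1/2}\bigr)\dd u=\omega_n(x^{-1/2}).
\]
By concavity and the first case,
\[
G(X)\geq\int_0^1G(h_u(X))\dd u\geq\sum_n\int_0^1\omega_n\bigl(h_u(x_n)^{-1/2}\bigr)\dd u=\sum_n\omega_n(x_n^{-1/2}).\qedhere
\]
\end{proof}

\subsection{Perceptivity}

Let $\psi(y)=y$ for $0\leq y\leq1$ and $\psi(y)=1+\log y$ for $y>1$. We have
\begin{equation}\label{eq:reps}
\psi(y)=2\int_1^\infty\min\Bigl(1,\frac y{r^2}\Bigr)\frac{\mathrm{d}r}r,\qquad
\log(1+y)=\int_0^\infty\min\Bigl(1,\frac ys\Bigr)\frac{s\dd s}{(1+s)^2}.
\end{equation}

\begin{corollary}\label{cor:key}
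Let $\sD$ be softly $(1,\beta)$-perceptive.
\begin{enumerate}
\item If $\varphi$ is $\psi$ or $\log(1+\cdot)$, then for all $X\geq0$,
\[
\sum_jq_j\tr\varphi(\ell_jX\ell_j^*)\geq\sum_n\theta_n\varphi(x_n).
\]
\item If $\kappa\geq1$ and $\ell_j\ell_j^*\geq\kappa\Id$ for all $j$, then for all $X>0$,
\[
\sum_jq_j\log\det(\ell_jX\ell_j^*)\geq\sum_n\theta_n\log x_n+(\sA-d+\beta)\log(\kappa x_d)+\theta_d\log\kappa .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By hypothesis, $\Delta_n\leq\beta$ on $(0,1]$. Lemma~\ref{lm:key} thus says that $G(X)\geq\sum_n\theta_n\min(1,x_n)$. Apply this to all positive multiples of $X$ and integrate using \eqref{eq:reps}. This gives a).

For b), set $X'=(X-x_d\Id)/(\kappa x_d)\geq0$. Then $\ell_jX\ell_j^*\geq\kappa x_d(\Id+\ell_jX'\ell_j^*)$. The eigenvalues of $X'$ satisfy $x_d'=0$ and $1+x_n'\geq x_n/(\kappa x_d)$. By a),
\[
\sum_jq_j\log\det(\ell_jX\ell_j^*)\geq\sA\log(\kappa x_d)+\sum_{n<d}\theta_n\log\frac{x_n}{\kappa x_d}.
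\]
Since $\sum_n\theta_n=d-\beta$, this is the stated bound.
\end{proof}

We end the section by comparing the two notions of rank. Let $\widehat\Delta_n$, $\widehat\Delta^-$ and $\widehat\sI$ be defined like $\Delta_n$, $\Delta^-$ and $\sI$, with $\rk_\alpha$ in place of $\srk_\alpha$.

\begin{lemma}\label{lm:hard}
If $\sD$ is globally critical and $\eps\in(0,1]$, then
\[
\sI(\sD)\leq\widehat\sI(\sD)\leq(1+\eps)\Bigl(\sI(\sD)+\frac d2\log\frac e\eps\Bigr).
\]
\end{lemma}

\begin{proof}
The first inequality follows from $\rk_\alpha\leq\srk_\alpha$. For the second, note that $\srk_s(\ell_j\mid W)\leq\rk_\alpha(\ell_j\mid W)+d_j\alpha^2/s^2$, so that
\[
\Delta^-(s)\geq\widehat\Delta^-(\alpha)-d\,\alpha^2/s^2 .
\]
Let $L(y)$ be the measure of $\{\alpha\leq1:\Delta^-(\alpha)>y\}$ for $\mathrm{d}\alpha/\alpha$, and define $\widehat L$ similarly. Let $0<y<d$. If $\widehat\Delta^-(\alpha)>(1+\eps)y$, then $\Delta^-(s)>y$ for all $s\geq\alpha\sqrt{d/(\eps y)}$. Hence
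\[
L(y)\geq\widehat L\bigl((1+\eps)y\bigr)-\frac12\log\frac d{\eps y}.
\]
It remains to integrate over $y\in(0,d)$.
\end{proof}

\section{Upper bounds for localised regularised data}

\subsection{Lieb's theorem and its dual form}

For a tuple $\bA=(A_j)_j$ of positive definite operators on the spaces $H_j$, write $S_\bA=\sum_jq_j\ell_j^*A_j\ell_j$. The only result from Brascamp-Lieb theory that our proofs use is the following.

\begin{thm}[Lieb \cite{Lieb}; Bennett-Carbery-Christ-Tao {\cite[Corollary 8.15]{BCCT}}]\label{thm:Lieb}
We have
\[
\BL(\sD)^2=\sup_{A_j>0}\frac{\prod_j(\det A_j)^{q_j}}{\det S_\bA},\qquad
\BL(\sD,\bR,T)^2=\sup_{0<A_j\leq R_j}\frac{\prod_j(\det A_j)^{q_j}}{\det(T+S_\bA)}.
\]
\end{thm}

\begin{remark}
The maps need not be surjective. If one of them is not, both sides of the first formula are infinite. For the second, apply the surjective case on $H\oplus\bigoplus_jH_j$ to the maps $(x,y)\mapsto\ell_jx+y_j$ and the operator $T\oplus s\Id$, multiply the resulting integral inequality by $s^{\sum_jd_j/2}$, and let $s\to\infty$. This gives one inequality, and Gaussian inputs give the other.
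\end{remark}

Two scaling rules follow at once. If $\sD'=((\alpha_j^{-1}\ell_j)_j,(q_j)_j)$ and $\rho>0$, then
\begin{equation}\label{eq:scale}
\begin{aligned}
\BL(\sD,\bR,T)&=\Bigl(\prod_j\alpha_j^{-q_jd_j}\Bigr)\BL\bigl(\sD',(\alpha_j^2R_j)_j,T\bigr),\\
\BL(\sD,\bR,T)&=\rho^{\frac{\sA-d}2}\BL(\sD,\bR/\rho,T/\rho).
\end{aligned}
\end{equation}
The first substitution preserves $N$. It turns soft $(\bba,\beta)$-perceptivity into soft $(1,\beta)$-perceptivity.

For operators $M\geq0$ and $Y\geq0$ on a Euclidean space of dimension $k$, we have
\begin{align}
\sup_{X>0}\bigl(\log\det X+k-\tr(MX)\bigr)&=-\log\det M,\label{eq:leg1}\\
\max_{0<A\leq\Id}\bigl(\log\det A-\tr(AY)\bigr)&=-\tr\psi(Y).\label{eq:leg2}
\end{align}
The extrema are attained at $X=M^{-1}$ (when $M>0$) and at $A=\max(1,Y)^{-1}$. Indeed, Hadamard's inequality in an eigenbasis of $M$ or $Y$ reduces both formulas to the case $k=1$. Set
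\begin{align*}
F(X,\bA)&=\log\det X+d+\sum_jq_j\log\det A_j-\tr(S_\bA X),\\
F(X)&=\max_{0<A_j\leq\Id}F(X,\bA)=\log\det X+d-\sum_jq_j\tr\psi(\ell_jX\ell_j^*).
\end{align*}
Apply \eqref{eq:leg1} to $M=T+S_\bA\geq T$ in Theorem~\ref{thm:Lieb} and exchange the suprema. We obtain
\begin{equation}\label{eq:dual}
2\log\BL(\sD,\bI,T)=\sup_{0<X\leq T^{-1}}\bigl(F(X)-\tr(TX)\bigr).
\end{equation}
For $t>0$, we also consider
\[
\Psi(t)=\max_{0<X\leq t^{-2}\Id}F(X).
\]
The maximum exists because $F$ is continuous and $F(X)\leq\log\det X+d$. By \eqref{eq:dual},
\begin{equation}\label{eq:PsiBL}
\Psi(t)-d\leq2\log\BL(\sD,\bI,t^2\Id)\leq\Psi(t).
\end{equation}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
By \eqref{eq:scale}, we may assume that all $\alpha_j$ and $\rho$ equal $1$. Then $R_j\leq\Id$, so by Theorem~\ref{thm:Lieb} we may also assume $\bR=\bI$.

Let $X>0$. Write $X=\sum_n(x_n-x_{n+1})\pi_{W_n}$ with $x_{d+1}=0$ and $\dim W_n=n$. Since $\tr(T\pi_{W_n})\geq\tau_1+\dots+\tau_n$, we have $\tr(TX)\geq\sum_n\tau_nx_n$. With Corollary~\ref{cor:key} a), this gives
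\[
F(X)-\tr(TX)\leq\sum_n\bigl(\log x_n+1-\tau_nx_n-\theta_n\psi(x_n)\bigr).
\]
The scalar cases of \eqref{eq:leg2} and \eqref{eq:leg1} show that
\begin{align*}
\sup_{x>0}\bigl(\log x+1-\tau x-\theta\psi(x)\bigr)&=\sup_{0<a\leq1}\bigl(\theta\log a-\log(\tau+\theta a)\bigr)\\
&=\log K(\theta,\tau).
\end{align*}
Now \eqref{eq:loc1} follows from \eqref{eq:dual}. Next, $\tau+\theta a\geq(1-\theta)\tau+\theta a\geq\tau^{1-\theta}a^\theta$, so $K(\theta,\tau)\leq\tau^{-(1-\theta)}$. As $\sum_n(1-\theta_n)=\beta$, we obtain \eqref{eq:loc2}.

We turn to the case of equality. Let $(e_n)$ be an orthonormal basis with $Te_n=\tau_ne_n$. Set $V_i=\Span(e_n:n>i)$, $k=\lfloor\beta\rfloor$ and $\theta=k+1-\beta$. Consider the three maps
\[
\pi_{V_k}\colon H\to V_k,\qquad\pi_{V_{k+1}}\colon H\to V_{k+1},\qquad0\colon H\to\R
\]
with weights $\theta$, $1-\theta$ and $\sA-d+\beta$. We discard any map whose weight or target is zero. This datum has the prescribed value of $\sA$. Since $\dim(W\cap V_i)\geq\dim W-i$, it is softly $(1,\beta)$-perceptive, and also $(\alpha,\beta)$-perceptive for all $\alpha<1$.

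Take $\bR=\rho\bI$. Choose $A_1=\rho\diag(a,1,\dots,1)$ on $V_k$, with $0<a\leq1$, and $A_j=\rho\Id$ for the other maps. The quotient in Theorem~\ref{thm:Lieb} is
\[
\rho^{\sA}\prod_n\frac{a_n^{\theta_n}}{\tau_n+\rho\,\theta_na_n},\qquad\text{where $a_{k+1}=a$ and $a_n=1$ otherwise.}
\]
For $n\neq k+1$ we have $\theta_n\in\{0,1\}$, and the supremum defining $K(\theta_n,\cdot)$ is attained at $1$. Optimising in $a$ therefore gives equality in \eqref{eq:loc1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
By \eqref{eq:scale}, we may assume that all $\alpha_j$ equal $1$. Let $0<A_j\leq R_j$. Set $X=(T+S_\bA)^{-1}$, $\tau=\norm{T^{-1}}^{-1}$, and
\[
\Sigma=\sum_jq_j\log\det\bigl(A_j^{1/2}\ell_jX\ell_j^*A_j^{1/2}\bigr)+\sum_n(1-\theta_n)\log(\tau x_n).
\]
Expanding the determinants into eigenvalues, $\Sigma$ is a weighted sum of logarithms with total weight $\sA+\beta$. The corresponding weighted sum of their arguments is at most $\tr(S_\bA X)+\tr(TX)=d$. By Jensen's inequality,
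\[
\Sigma\leq(\sA+\beta)\log\frac d{\sA+\beta}.
\]
On the other hand, Corollary~\ref{cor:key} b) with $\kappa=1$ gives
\[
\Sigma\geq\log\frac{\prod_j(\det A_j)^{q_j}}{\det(T+S_\bA)}+(\sA-d+\beta)\log x_d+\beta\log\tau .
\]
Since $x_d\geq1/N$ and $\sA-d+\beta\geq0$, we conclude by Theorem~\ref{thm:Lieb}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:loctwo}]
Let $0<X\leq t^{-2}\Id$ and $s_n=x_n^{-1/2}\geq t$. By \eqref{eq:reps} and Lemma~\ref{lm:key},
\[
\frac12\sum_jq_j\tr\psi(\ell_jX\ell_j^*)=\int_1^\infty G(r^{-2}X)\frac{\mathrm{d}r}r\geq\sum_n\int_{s_n}^\infty\omega_n(\alpha)\da .
\]
Therefore
\[
\frac12F(X)\leq\sum_n\Bigl(\frac12-\log s_n-\int_{s_n}^\infty\omega_n(\alpha)\da\Bigr).
\]
As $\omega_n\leq1$, the $n$-th term is nonincreasing in $s_n$. Its value at $s_n=t$ is
\[
\int_t^1\bigl(1-\omega_n(\alpha)\bigr)\da+\frac12\bigl(1-\omega_n(1)\bigr).
\]
Finally, $\sum_n(1-\omega_n)=\Delta_\beta^+$ on $(0,1]$. Hence
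\begin{equation}\label{eq:Psi-up}
\frac12\Psi(t)\leq\int_t^1\Delta_\beta^+(\alpha)\da+\frac12\Delta_\beta^+(1),
\end{equation}
and we conclude by \eqref{eq:PsiBL}.
\end{proof}

\section{Lower bound for localised regularised data}

The subspaces that realise $\Delta^-(\alpha)$ at different scales need not be nested, so it is not clear how to combine them into a single Gaussian input. We show instead that each of them bounds from below the growth rate of $\Psi$ at its own scale. We write $\norm{\cdot}_2$ for the Hilbert-Schmidt norm.

\begin{lemma}\label{lm:max}
Let $t>0$ and let $X$ realise the maximum $\Psi(t)$. Set
\[
A_j=\max(1,\ell_jX\ell_j^*)^{-1},\qquad m_j=A_j^{1/2}\ell_jX^{1/2},\qquad\nu=d-\tr(S_\bA X).
\]
Then $F(X,\bA)=\Psi(t)$, each $m_j$ has norm at most $1$, and:
\begin{enumerate}
\item $\sum_jq_j\norm{m_j\pi_V}_2^2\geq\dim V-\nu$ for every subspace $V\subseteq H$;
\item $\nu\geq\Delta^-(t)$;
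\item $\Psi(te^{-h})\geq\Psi(t)+2h\nu-d\,(e^{2h}-1-2h)$ for every $h>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equality $F(X,\bA)=F(X)$ is the case of equality in \eqref{eq:leg2}. Also $m_jm_j^*=\min(1,\ell_jX\ell_j^*)\leq\Id$.

Let $Z\geq0$. For small $s>0$ we have $0<X-sZ\leq t^{-2}\Id$, and hence $F(X-sZ,\bA)\leq\Psi(t)=F(X,\bA)$. Differentiating at $s=0$ gives $\tr((X^{-1}-S_\bA)Z)\geq0$. Thus $S_\bA\leq X^{-1}$, which means that
\[
\Lambda:=\Id-\sum_jq_jm_j^*m_j\geq0 .
\]
Since $\tr\Lambda=\nu$, we get $0\leq\tr(\Lambda\pi_V)\leq\nu$. This proves a), and shows that $\nu\geq0$.

Given a subspace $W$, let $V=X^{-1/2}W$. The restriction of $m_j$ to $V$ is the composition of $X^{1/2}\colon V\to W$, of $\ell_{j|W}$, and of $A_j^{1/2}$. The first map has norm at most $1/t$ and the last has norm at most $1$. So the $i$-th singular value of $m_{j|V}$ is at most $1/t$ times that of $\ell_{j|W}$. It is also at most $1$. Hence $\norm{m_j\pi_V}_2^2\leq\srk_t(\ell_j\mid W)$, and b) follows from a).

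For c), we use $e^{2h}X$ as a competitor:
\[
\Psi(te^{-h})\geq F(e^{2h}X,\bA)=\Psi(t)+(e^{2h}-1)\nu-d\,(e^{2h}-1-2h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:loctwo}]
Let $x=\min(1,d/\sA)$. Since $\psi(y)\leq y$ and $\norm{\ell_j}\leq1$,
\[
\Psi(1)\geq F(x\Id)\geq d\log x+d-x\sA\geq d\log x .
\]
Let $t<1$, let $k$ be a large integer, and set $h=k^{-1}\log(1/t)$. Apply Lemma~\ref{lm:max} b) and c) at the scales $e^{-ih}$ for $0\leq i<k$, and add up. As $\Delta^-$ is nondecreasing,
\[
\Psi(t)-\Psi(1)\geq2\int_t^1\Delta^-(\alpha)\da-kd\,(e^{2h}-1-2h).
\]
The last term tends to $0$ as $k\to\infty$. Therefore, for all $t\in(0,1]$,
\begin{equation}\label{eq:Psi-low}
\frac12\Psi(t)\geq\int_t^1\Delta^-(\alpha)\da-\frac d2\log\max(1,\sA/d),
\end{equation}
and we conclude by \eqref{eq:PsiBL}.
\end{proof}

\section{Bounds on Brascamp-Lieb constants}

\subsection{Brascamp-Lieb constants as limits}

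The second formula below is the usual dual form of Lieb's theorem, see \cite{CC,GGOW}.

\begin{lemma}\label{lm:limit}
If $\sD$ is globally critical, then $\Psi(t)$ increases to $2\log\BL(\sD)$ as $t$ decreases to $0$. Moreover,
\begin{equation}\label{eq:cov}
2\log\BL(\sD)=\sup_{X>0}\Bigl(\log\det X-\sum_jq_j\log\det(\ell_jX\ell_j^*)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Lieb} and \eqref{eq:leg1}, $2\log\BL(\sD)$ is the supremum of $F(X,\bA)$ over all $X>0$ and $A_j>0$. Taking the supremum in $\bA$ first, by \eqref{eq:leg1} again, gives \eqref{eq:cov}. Since $\sA=d$, we have $F(sX,\bA/s)=F(X,\bA)$ for all $s>0$. So the supremum is unchanged if we require $A_j\leq\Id$, and it equals $\sup_XF(X)=\sup_t\Psi(t)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:ub}, \ref{thm:converse}, \ref{thm:two}}\label{sec:proofs-BL}

A change of variables in \eqref{eq:BL} shows that, for invertible $g$ and $g_j$,
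\begin{equation}\label{eq:equiv}
\BL(\sD)=\abs{\det g}\,\Bigl(\prod_j\abs{\det g_j}^{q_j}\Bigr)\BL\bigl((g_j\ell_jg)_j,(q_j)_j\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
The datum $\sD'$ with maps $\ell_j'=\alpha_j^{-1}\ell_j$ is softly $1$-perceptive. Testing on $W=H$ gives $\sum_jq_j\srk_1(\ell_j'\mid H)\geq\sum_jq_jd_j$, which forces $\ell_j'(\ell_j')^*\geq\Id$ for all $j$. Let $\kappa\geq1$ be such that $\ell_j'(\ell_j')^*\geq\kappa\Id$ for all $j$. Corollary~\ref{cor:key} b) with $\beta=0$, together with \eqref{eq:cov}, gives $\BL(\sD')\leq\kappa^{-1/2}$. By \eqref{eq:equiv},
\[
\BL(\sD)\leq\kappa^{-1/2}\prod_j\alpha_j^{-q_jd_j}.
\]
We take $\kappa=1$ for the first assertion and $\kappa=\alpha^{-2}$ for the second.
\end{proof}

\begin{example}[The exponent $d-1$]
Let $\alpha\in(0,1)$. Take unit vectors $u_1,\dots,u_d$ with $\langle u_i,u_j\rangle=1-\alpha^2$ for $i\neq j$. Let $\ell_j=\langle u_j,\cdot\rangle$ and $q_j=1$. The map $L=(\ell_j)_j\colon H\to\R^d$ has $d-1$ singular values equal to $\alpha$, and one in $[1,\sqrt d]$. Hence
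\[
\BL(\sD)=\abs{\det L}^{-1}\geq d^{-1/2}\alpha^{-(d-1)}.
\]
For every $W$ we have $L\pi_WL^*\geq\alpha^2\pi_{LW}$. Thus $\norm{\ell_{j|W}}^2\geq\alpha^2p_j$, where the diagonal entries $p_j\in[0,1]$ of $\pi_{LW}$ sum to $\dim W$. So $\sD$ is softly $\alpha$-perceptive. At least $\dim W$ of the $p_j$ are at least $1/d$, so $\sD$ is also $\alpha'$-perceptive for all $\alpha'<\alpha/\sqrt d$. The exponent is therefore optimal for both notions.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Theorem~\ref{thm:ub} and \eqref{eq:equiv}, $\BL(\sD)$ is at most the infimum. For the reverse inequality, we may assume $\BL(\sD)<\infty$. For each $t>0$, take $X$, $A_j$, $m_j$, $\nu$ as in Lemma~\ref{lm:max}. By Lemma~\ref{lm:limit}, $\Psi$ has a finite limit at $0$. Lemma~\ref{lm:max} c) then gives $\limsup_{t\to0}\nu\leq d\,(e^{2h}-1-2h)/(2h)$ for every $h>0$. Hence $\nu\to0$ as $t\to0$.

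Let $\eta$ be the least positive number of the form $n-\sum_jq_jr_j$, with integers $0\leq n\leq d$ and $0\leq r_j\leq d_j$. Take $t$ so small that $\nu<\eta$, and set $\alpha=(1-\nu/\eta)^{1/2}$. We claim that $((m_j)_j,(q_j)_j)$ is softly $\alpha$-perceptive.

Let $V$ have dimension $n$, and let $r=\sum_jq_j\rk_\alpha(m_j\mid V)$. If $r\geq n$, there is nothing to prove. Otherwise $n-r\geq\eta$. Let $s$ be the sum, with weights $q_j$, of the squares of those singular values of the maps $m_{j|V}$ that are at most $\alpha$. Since $\norm{m_j}\leq1$, Lemma~\ref{lm:max} a) gives $s\geq n-r-\nu\geq\alpha^2(n-r)$. Thus
\[
\sum_jq_j\srk_\alpha(m_j\mid V)=r+s/\alpha^2\geq n,
\]
as claimed.

It follows that $g=\alpha^{-1}X^{1/2}$ and $g_j=A_j^{1/2}$ are admissible. For this choice,
\[
\abs{\det g}\prod_j\abs{\det g_j}^{q_j}=\alpha^{-d}e^{(\Psi(t)-\nu)/2},
\]
which tends to $\BL(\sD)$ as $t\to0$.
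\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $t\to0$ in \eqref{eq:Psi-low} and in \eqref{eq:Psi-up} with $\beta=0$, and use Lemma~\ref{lm:limit}. This gives the first display. Then \eqref{eq:factor} follows from $\Delta^+\leq d\min(1,\Delta^-)$. If $\sD$ consists of projectors, $\Delta_d$ vanishes on $(0,1]$, so $\Delta^+\leq(d-1)\min(1,\Delta^-)$ there.
\end{proof}

\section{Visual inequality}

We use the mollification argument of \cite[Section 6]{BH}, with Gaussian widths adapted to $d$ and $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:visual}]
Let $P\subseteq E$ be a maximal set of points at mutual distances greater than $\delta$. Then $\cN_\delta(E)\leq\abs P$. Let $U$ be the union of the balls of radius $\delta/2$ centred in $P$. These balls are disjoint and each contains a cube of side $\delta/\sqrt d$. So $U$ has volume at least $\abs P\,\delta^dd^{-d/2}$.

Let $Z_j$ be the set of centres of a cover of $\ell_jE$ by $\cN_\delta(\ell_jE)$ balls of radius $\delta$. Set
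\[
\tau=\frac d{9\pi},\quad r=\frac\tau{Q\delta^2},\quad T=\tau\Id,\quad R_j=r\Id,\quad f_j=\sum_{z\in Z_j}\sN_{R_j}(\cdot-z).
\]
Then $f_j$ is of type $R_j$ and has integral $\cN_\delta(\ell_jE)$. If $x\in U$, then $\norm x\leq3/2$ and $\ell_jx$ is within $3\delta/2$ of $Z_j$. Consequently
\[
\chi_T(x)\prod_jf_j(\ell_jx)^{q_j}\geq e^{-9\pi\tau/4}\,r^{\sA/2}e^{-9\pi rQ\delta^2/4}=e^{-d/2}r^{\sA/2}.
\]
Integrate over $U$ and apply \eqref{eq:loc2} with $\rho=r\alpha_*^2$. We get
\[
\abs P\leq(ed)^{\frac d2}\delta^{-d}\,r^{-\frac{d-\beta}2}\tau^{-\frac\beta2}\cdot\alpha_*^{\sA-d+\beta}\prod_j\alpha_j^{-q_jd_j}\prod_j\cN_\delta(\ell_jE)^{q_j}.
\]
The factor before the dot equals $(9\pi e)^{d/2}Q^{(d-\beta)/2}\delta^{-\beta}$, and $\pi e<9$.
\end{proof}

\appendix
\section{On data with prescribed defects}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We treat $\sD^+$ and $\sD^-$ together. Each is a mixture of the coordinate axes with a family of triangular bases. The axes carry most of the weight, and they force any subspace with a positive defect to be close to a coordinate subspace.

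\medskip
\noindent{\bf Construction.}
For $y\in(0,1/d)$ and $n<d$, let $\eps_n(y)$ be the least $\alpha\in(0,1)$ with $b_n(\alpha)>y$, or $1$ if there is none. Set $\eps_d(y)=1$. These functions are positive, take finitely many values, and equal $1$ for $y\geq1/(2d)$. For $\alpha<1$ and $n<d$,
\begin{equation}\label{eq:layers}
\bigl|\{y:\eps_n(y)\leq\alpha\}\bigr|=b_n(\alpha),\quad\text{whence}\quad\int_0^{1/d}\log\frac1{\eps_n(y)}\dd y=\int_0^1b_n(\alpha)\da .
\end{equation}
In case b), we also have $\eps_1\leq\dots\leq\eps_d$.

Let $(e_i)$ be the standard basis of $\R^d$, and let $e_{d+1}=0$. Define a basis $(u_i(y))_{1\leq i\leq d}$ by
\begin{align*}
&\text{for }\sD^+:&&u_i=\eps_ie_i+e_{i+1};\\
&\text{for }\sD^-:&&u_1=\eps_1e_1+\dots+\eps_de_d,\qquad u_i=e_i\quad(i\geq2).
\end{align*}
Note that $1\leq\norm{u_i}\leq\sqrt d$, and set $v_i=u_i/\norm{u_i}$. The datum consists of the forms $\langle e_i,\cdot\rangle$, each with weight $1-1/d$, and of the forms $\langle v_i(y),\cdot\rangle$, weighted by Lebesgue measure on $y\in(0,1/d)$. Only finitely many bases occur, so this is a finite datum. Its total weight is $d$.

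\medskip
\noindent{\bf The constant.}
Let $D(y)=\abs{\det(v_1,\dots,v_d)}$. Since $v_i\in\Span(e_i,\dots,e_d)$, we have $D(y)=\prod_i\langle v_i,e_i\rangle$. For $X>0$, Hadamard's inequality gives
\[
\prod_i\langle Xe_i,e_i\rangle\geq\det X,\qquad\prod_i\langle Xv_i,v_i\rangle\geq D(y)^2\det X .
\]
In both inequalities, the ratio of the two sides tends to $1$ for $X=\diag(s^d,\dots,s^2,s)$ as $s\to\infty$. By \eqref{eq:cov},
\[
\log\BL(\sD^\pm)=-\int_0^{1/d}\log D(y)\dd y .
\]
Up to a factor in $[d^{-d/2},1]$, $D$ equals $\eps_1\cdots\eps_{d-1}$ for $\sD^+$ and $\eps_1$ for $\sD^-$. With \eqref{eq:layers}, this gives the announced values of $\log\BL(\sD^\pm)$.

\medskip
\noindent{\bf The defects.}
Let $1\leq n<d$ and $\alpha<1/(2d)$. We show that
\begin{equation}\label{eq:sandwich}
\int_0^{1/d}\Bigl(1-\frac{d\,\eps_n(y)^2}{\alpha^2}\Bigr)_+\dd y\leq\Delta_n(\alpha)\leq\widehat\Delta_n(\alpha)\leq b_n(2d\alpha).
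\end{equation}
For the first inequality, take $W=\Span(e_1,\dots,e_n)$. The vectors $e_i$ and $v_i$ with $i>n$ are orthogonal to $W$. One further vector, namely $v_n$ for $\sD^+$ and $v_1$ for $\sD^-$, has a projection to $W$ of norm at most $\sqrt d\,\eps_n$. Bounding the remaining soft ranks by $1$ gives the inequality. The second inequality is clear.

For the third, let $\dim W=n$. Call a unit vector $v$ \emph{seen} if $\norm{\pi_Wv}>\alpha$. We must bound $n$ minus the total weight of the seen vectors. Let $I$ be the set of $i$ such that $e_i$ is seen. Since $n=\sum_i\norm{\pi_We_i}^2\leq\abs I+d\,\alpha^2$, we have $\abs I\geq n$. If $\abs I>n$, the seen axes already have weight at least $(1-1/d)(n+1)\geq n$.

So suppose $\abs I=n$. The quantity to bound is then
\[
\Gamma=\int_0^{1/d}\bigl(n-c(y)\bigr)\dd y,
\]
where $c(y)$ is the number of seen vectors among the $v_k(y)$. We have
\[
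\sum_{i\in I}\norm{e_i-\pi_We_i}^2=\sum_{i\notin I}\norm{\pi_We_i}^2\leq d\,\alpha^2 .
\]
Hence $\norm{\pi_Wv_k}\geq\langle v_k,e_i\rangle-\sqrt d\,\alpha$ for $i\in I$. It follows that $v_k$ is seen whenever $\langle u_k,e_i\rangle>2d\alpha$ for some $i\in I$. In particular, each $i\in I\setminus\{1\}$ provides a seen vector, namely $v_{i-1}$ for $\sD^+$ and $v_i$ for $\sD^-$. If $1\notin I$, then $c\geq n$ and $\Gamma\leq0$. If $1\in I$, we have found $n-1$ seen vectors, and there are three cases.
\begin{itemize}
\item For $\sD^-$, we have $\eps_{\max I}\geq\eps_n$. So $v_1$ is also seen when $\eps_n(y)>2d\alpha$, and $\Gamma\leq b_n(2d\alpha)$ by \eqref{eq:layers}.
\item For $\sD^+$ and $I=\{1,\dots,n\}$, the vector $v_n$ is also seen when $\eps_n(y)>2d\alpha$. Again $\Gamma\leq b_n(2d\alpha)$.
\item For $\sD^+$ and any other $I$ containing $1$, there are at least two indices $k\in I$ with $k+1\notin I$. For $y\geq1/(2d)$, the corresponding vectors $v_k$ are also seen. So $c\geq n+1$ on half of $(0,1/d)$ and $c\geq n-1$ on the rest, whence $\Gamma\leq0$.
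\end{itemize}
This proves \eqref{eq:sandwich}.

By \eqref{eq:layers}, $b_n(\alpha)$ also lies between the two ends of \eqref{eq:sandwich}. For every $\eps>0$, the following integrand is nonnegative and
\[
\int_0^\infty\Bigl(\mathbf 1_{\{2d\alpha\geq\eps\}}-\bigl(1-d\,\eps^2/\alpha^2\bigr)_+\Bigr)\da=\log(2d^{3/2})+\frac12 .
\]
By Fubini's theorem, the range $\alpha<1/(2d)$ thus contributes $O_d(1)$ to \eqref{eq:profile}. The remaining range contributes at most $d\log(2d)$.
\end{proof}

\begin{remark}
By \eqref{eq:sandwich}, the estimate \eqref{eq:profile} also holds for $\widehat\Delta_n$. So the gap in Theorem~\ref{thm:two} is equally unavoidable for the essential rank of \cite{BH}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ammari} B.~Ammari, \emph{Regularized Brascamp-Lieb inequalities via optimal transport and study of equality cases}, arXiv:2603.21267 (2026).

\bibitem{Ball} K.~Ball, \emph{Volumes of sections of cubes and related problems}, in Geometric aspects of functional analysis, Lecture Notes in Math. 1376, Springer, 1989, 251--260.

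\bibitem{Barthe} F.~Barthe, \emph{On a reverse form of the Brascamp-Lieb inequality}, Invent. Math. 134 (1998), 335--361.

\bibitem{BH} T.~B\'enard and W.~He, \emph{Effective Brascamp-Lieb inequalities}, arXiv:2511.11091 (2025).

\bibitem{BBBCF} J.~Bennett, N.~Bez, S.~Buschenhenke, M.~G. Cowling and T.~C. Flock, \emph{On the nonlinear Brascamp-Lieb inequality}, Duke Math. J. 169 (2020), 3291--3338.

\bibitem{BCCT} J.~Bennett, A.~Carbery, M.~Christ and T.~Tao, \emph{The Brascamp-Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. 17 (2008), 1343--1415.

\bibitem{BGT} N.~Bez, A.~Gauvan and H.~Tsuji, \emph{A note on ubiquity of geometric Brascamp-Lieb data}, arXiv:2407.21440 (2024).

\bibitem{BL76} H.~J. Brascamp and E.~H. Lieb, \emph{Best constants in Young's inequality, its converse, and its generalization to more than three functions}, Adv. Math. 20 (1976), 151--173.

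\bibitem{CC} E.~A. Carlen and D.~Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp-Lieb type inequalities}, Geom. Funct. Anal. 19 (2009), 373--405.

\bibitem{FSG} C.~Franks, T.~Soma and M.~X. Goemans, \emph{Shrunk subspaces via operator Sinkhorn iteration}, arXiv:2207.08311 (2022).

\bibitem{GGOW} A.~Garg, L.~Gurvits, R.~Oliveira and A.~Wigderson, \emph{Algorithmic and optimization aspects of Brascamp-Lieb inequalities, via operator scaling}, Geom. Funct. Anal. 28 (2018), 100--145.

\bibitem{Gressman} P.~T. Gressman, \emph{$L^p$-improving estimates for Radon-like operators and the Kakeya-Brascamp-Lieb inequality}, Adv. Math. 387 (2021), 107831.

\bibitem{Lieb} E.~H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. 102 (1990), 179--208.

\bibitem{Maldague} D.~Maldague, \emph{Regularized Brascamp-Lieb inequalities and an application}, Q. J. Math. 73 (2022), 311--331.

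\end{thebibliography}
\end{document}
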